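\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bL}{\bar\Lambda}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Nonlocal trace and extension theorems for arbitrary open sets}
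\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 47G20, 31C45}
\keywords{Nonlocal Dirichlet problem, trace space, linear extension operator, Douglas integral}

\begin{document}

\begin{abstract}
We consider the fractional $p$-energy of Dirichlet problems with data on the complement of an open set $\Omega\subset\R^d$. With no assumption on the geometry of $\Omega$, we show that the trace space is described by a double integral over the complement and that it has a positive linear extension operator. For $1<p<\infty$ the constants depend only on $d$ and $p$, and not on $\Omega$ or on the order $s\in(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the data that are admissible in nonlocal Dirichlet problems. Let $\Omega\subset\R^d$ be a nonempty open set whose complement $F=\R^d\setminus\Omega$ has positive Lebesgue measure. Let $0<s<1$ and $1\le p<\infty$. Variational solutions of
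\[
(-\Delta)_p^s u=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }F,
\]
are sought among the measurable functions $u:\R^d\to\R$ with finite energy
\[
\E(u)=s(1-s)\int_\Omega\int_{\R^d}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dy\,dx .
\]
Thus $g$ has to be the restriction of such a function. Dyda and Kassmann \cite{DK} asked for a description of these restrictions. We take up their question in the following form.

\medskip
\noindent\textbf{Question:} Can the restrictions be recognized by an energy on $F$, and can they be extended linearly, with bounds that are independent of $\Omega$ and of $s$?
\medskip

The known answers require geometric assumptions. In \cite{DK}, the set $\Omega$ is interior and exterior thick, $|\partial\Omega|=0$, and the inner radii of $\Omega$ and $F$ satisfy a compatibility condition. The resulting two-sided estimate is not uniform as $s\to1^-$. For $p=2$ and many L\'evy kernels, Bogdan, Grzywny, Pietruska-Pa{\l}uba and Rutkowski \cite{BGPR} prove an exact Douglas identity for the Poisson extension, provided that $|\partial\Omega|=0$ and $F$ satisfies a volume density condition. Estimates that are uniform as $s\to1^-$ are due to Grube and Hensiek \cite{GH} for $p=2$ and bounded $C^{1,1}$ domains, and to Grube and Kassmann \cite{GK} for $1<p<\infty$ and bounded Lipschitz domains. The constants in \cite{GK} depend on $\Omega$ and on a lower bound for $s$. The trace space with its abstract quotient norm is studied in \cite{Fog1,Fog2}.

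Our main result has no geometric assumption.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^d$ be a nonempty open set with $|F|>0$, and let $0<s<1$ and $1\le p<\infty$. There are nonnegative measurable functions $K$ on $F\times F$ and $\pi$ on $\Omega\times F$, with $K$ symmetric and $\int_F\pi(x,y)\,dy=1$, such that
\[
\T(g)=\int_F\int_F|g(y)-g(z)|^pK(y,z)\,dy\,dz
\]
has the following properties.
\begin{enumerate}
\item[(a)] For every measurable $u:\R^d\to\R$ we have $\T(u|_F)\le C\,\E(u)$.
\item[(b)] If $\T(g)<\infty$, then $\ext(g)(x)=\int_F\pi(x,y)g(y)\,dy$ converges absolutely for almost every $x\in\Omega$. With $\ext(g)=g$ on $F$, we have $\E(\ext(g))\le\T(g)$.
\end{enumerate}
Here $C=C(d,p)$ if $p>1$, and $C=C(d)/(1-s)$ if $p=1$.
\end{thm}

For $p>1$ this answers the question completely. We do not know whether the factor $1/(1-s)$ is needed for $p=1$. The kernel $K$ is built from capacities, and we have no closed formula for it in general. Proposition~\ref{prop:explicit} gives one, up to constants, under a density condition.

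Since the bounds are uniform, we may let $s\to1^-$. This gives a result on classical Sobolev spaces.

\begin{cor}\label{cor:local}
Let $1<p<\infty$ and let $\Omega\subset\R^d$ be bounded and open. There is a linear projection $T$ of $W^{1,p}(\Omega)$ onto $W^{1,p}_0(\Omega)$ with
\[
\|\nabla Tu\|_{L^p(\Omega)}\le C(d,p)\|\nabla u\|_{L^p(\Omega)} .
\]
\end{cor}

Hence $u\mapsto u-Tu$ induces a linear extension operator on the trace space $W^{1,p}(\Omega)/W^{1,p}_0(\Omega)$. For $p\ne2$, the related extension theorems known to us assume either $p>d$ or some thickness of the set that carries the data; see \cite{Sh,Ry,TV,Chi}.

\medskip

Section~\ref{sec:setup} states the result behind Theorem~\ref{thm:main}, namely Theorem~\ref{thm:retraction}. Section~\ref{sec:prelim} contains the local estimates and two Hardy inequalities on the tree of cubes. We prove Theorem~\ref{thm:retraction} in Section~\ref{sec:retraction} and deduce the remaining statements in Section~\ref{sec:rest}.

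\section{Setup and detailed results}\label{sec:setup}

We write $A\lesssim B$ if $A\le CB$ with $C=C(d,p)$, and $p'=p/(p-1)$. By a \emph{pseudometric} we mean a symmetric Borel function $\varrho:\R^d\times\R^d\to[0,\infty]$ that vanishes on the diagonal and satisfies the triangle inequality. We define $\E(\varrho)$ like $\E(u)$, with $\varrho(x,y)$ in place of $|u(x)-u(y)|$. A \emph{label} is a random point of $F$ with an absolutely continuous law.

The extension operator is the expectation of a random retraction of $\R^d$ onto $F$.

\begin{thm}\label{thm:retraction}
Under the assumptions of Theorem~\ref{thm:main} there is a jointly measurable random map $Y:\R^d\to F$ with the following properties.
\begin{enumerate}
\item[(a)] $Y(x)=x$ for $x\in F$. For $x\in\Omega$, the point $Y(x)$ is selected from a fixed countable family of independent labels, and the selection is independent of the labels.
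\item[(b)] For every pseudometric $\varrho$, the function $\varrho_Y(x,x')=\EE\,\varrho(Y(x),Y(x'))$ satisfies $\E(\varrho_Y)\le C\,\E(\varrho)$, with $C$ as in Theorem~\ref{thm:main}.
\end{enumerate}
\end{thm}

If $F$ has positive density at all scales, the trace energy can be made explicit. Put $\delta_x=\dist(x,F)$.

\begin{prop}\label{prop:explicit}
Suppose that $|F\cap B(z,r)|\ge\kappa r^d$ for all $z\in\partial\Omega$ and $r>0$. Then
\[
\T(g)\asymp\int_F\int_F|g(y)-g(z)|^p\int_\Omega\frac{\delta_x^{sp}\,dx}{|x-y|^{d+sp}\,|x-z|^{d+sp}}\,dy\,dz ,
\]
with constants depending only on $d,p,s,\kappa$.
\end{prop}

\begin{rem}
A Whitney extension copies the data from the nearest thick piece of $F$. A general set $F$ may have no such piece, and still influence $u$ through many scales at once. Therefore each cube will replace the current value of $Y$ only with a certain probability, which is determined by a capacity.

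Several ingredients have earlier sources. Extension by random partitions is due to Lee and Naor \cite{LN}. For capacities on trees and their relation to Euclidean ones, see \cite{ARSW}. On radially symmetric trees, our numbers $\lambda_Q$ are the probabilities with which Fefferman and Klartag \cite{FK} construct a linear extension operator. No symmetry is available here, but we claim no priority for the tree estimates as such; see also the recent work \cite{Pl} on second order extension in the plane. The subdivision of increments, which produces the factor $1-s$, is familiar from \cite{BBM}. Our Carleson weights rest on the idea behind Wolff's inequality \cite{HW}. The passage from $Y$ to $K$ is a change of density in the manner of Maurey \cite{Mau}. We prove all of these in the form that we need.
\end{rem}

\section{Preliminary results}\label{sec:prelim}

\subsection{Cubes and conventions}
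Let $b$ be the smallest odd integer with $b^s\ge16\cdot9^d$. Then $b^s\asymp1$ and $s\log b\asymp1$. The cubes of generation $k\in\mathbb Z$ are
\[
\D_k=\{b^{-k}(m+[-\tfrac12,\tfrac12)^d):m\in\mathbb Z^d\}.
\]
These families are nested. A cube $Q$ has side $\ell(Q)$, center $x_Q$, parent $\hat Q$, concentric dilates $AQ$, and weight $w_Q=\ell(Q)^{d-sp}$. The weights of its children add up to $b^{sp}w_Q$. The cube of $\D_k$ that contains $x$ is $Q_k(x)$, and $O_n=Q_{-n}(0)$. Every bounded set lies in some $O_n$.

We call $R$ a \emph{neighbor} of $Q$ if it has the same generation and $R\subset7Q$. This relation is symmetric and reflexive. We call $R$ \emph{close to} $Q$ if it meets $7Q$ and has the same generation as $Q$ or $\hat Q$.

We distinguish two cases:
\[
\text{Case I: } p>1\text{ and }s>\tfrac12,\qquad\qquad\text{Case II: } p=1\text{ or }s\le\tfrac12 .
\]
In Case I we have $b\lesssim1$.

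In Sections~\ref{sec:prelim} and~\ref{sec:retraction} we fix a pseudometric with $\E(\varrho)\le1$ if $p>1$, and $\E(\varrho)\le1-s$ if $p=1$. By homogeneity, our task is to prove $\E(\varrho_Y)\lesssim1$. None of the choices that define $Y$ will depend on $\varrho$.

Let $\xi=0$ on $F\times F$ and $\xi=\varrho$ elsewhere. The normalization gives $\|D\|_p\lesssim1$ in Case I, where
\[
D(x)^p=(1-s)\int_{\R^d}\frac{\xi(x,y)^p}{|x-y|^{d+sp}}\,dy .
\]
In Case II it gives $s\iint\xi(x,y)^p|x-y|^{-d-sp}\,dx\,dy\lesssim1$.

\subsection{Free and blocked cubes}

\begin{lem}\label{lem:local}
The cubes can be divided into \emph{free} and \emph{blocked} ones, and each free cube $Q$ can be given a probability measure $\mu_Q$ on $\Omega$, so that the following holds. Put $\varrho(Q,y)=\int\varrho(x,y)\,\mu_Q(dx)$ and $\varrho(Q,R)=\int\varrho(Q,y)\,\mu_R(dy)$. There are numbers $a_Q\ge0$ such that:
\begin{enumerate}
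\item[(i)] $Q$ is free if $b^2Q\subset\Omega$. For almost every $x\in F$, the cube $Q_k(x)$ is blocked for all large $k$.
\item[(ii)] If $Q,R$ are free and $R$ is a neighbor or the parent of $Q$, then $\varrho(Q,R)\lesssim a_Q$.
\item[(iii)] If $Q$ is free and a blocked cube is close to $Q$, there is a label $X$ with $\EE\varrho(Q,X)\lesssim a_Q$. If $Q$ is blocked and $\hat Q$ is free, there is a label $X$ with $\EE\varrho(\hat Q,X)\lesssim a_Q+a_{\hat Q}$.
\item[(iv)] Let $\psi_k(x)=\varrho(Q_k(x),x)$ if $Q_k(x)$ is free, and $\psi_k(x)=0$ otherwise. Then $(1-s)\sum_kb^{ksp}\|\psi_k\|_p^p\lesssim1$.
\item[(v)] In Case I, $a_Q=\ell(Q)^s\fint_{b^2Q}D$. In Case II, $\sum_Qw_Qa_Q^p\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof in Case I]
Let $q=2^{-(1-s)p}$ and let $J$ be a random integer with $\PP(J=j)=(1-q)q^j$ for $j\ge0$. Let $\Gamma(x,y)$ be the random chain of points $x_i=x+i2^{-J}(y-x)$, $0\le i\le2^J$. Its length is $L(\Gamma)=\sum_i\xi(x_i,x_{i+1})$. Suppose that a chain starts in $\Omega$. Then its length bounds the $\varrho$-distance from its start to its first point in $F$, or to its end if it avoids $F$.

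Let $X,X'$ be independent and uniform in a cube $B$ of side $r$. Given $J=j$, the pair $(x_i,x_{i+1}-x_i)$ has density at most $2^{jd}|B|^{-2}$ on $B\times\{|h|\le\sqrt d\,2^{-j}r\}$. Hence
\[
\EE L(\Gamma(X,X'))\lesssim\fint_B\sum_j(1-q)q^j\,2^j\fint_{|h|\le\sqrt d\,2^{-j}r}\xi(x,x+h)\,dh\,dx .
\]
By Jensen's inequality and $1-q\lesssim1-s$, the $p$-th power of the sum is at most
\begin{equation}\label{eq:jensen}
(1-q)\sum_j2^{jsp}\fint_{|h|\le\sqrt d\,2^{-j}r}\xi(x,x+h)^p\,dh\lesssim r^{sp}D(x)^p .
\end{equation}
Therefore
\begin{equation}\label{eq:chain}
\EE L(\Gamma(X,X'))\lesssim r^s\fint_BD .
\end{equation}
The same holds for any law of $(X,X',J)$ that is dominated by a constant multiple of this one.

Let $\eta=\frac14(7b)^{-d}$ and take $X,X'$ uniform in $7Q$. We call $Q$ blocked if $\Gamma(X,X')$ meets $F$ with probability greater than $\eta^2$. Then (i) follows from the Lebesgue density theorem. For free $Q$ let
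\[
Q^\circ=\{x\in Q:\PP(\Gamma(x,X')\text{ meets }F)\le\eta\}.
\]
Then $Q^\circ\subset\Omega$, and $|Q\setminus Q^\circ|\le\eta|7Q|\le|Q|/4$ by Chebyshev's inequality. Let $\mu_Q$ be uniform on $Q^\circ$, and define $a_Q$ by (v).

For (ii), let $x\in Q^\circ$, $y\in R^\circ$, and let $X''$ be uniform in $Q$, which lies in $7Q\cap7R$. Each of $\Gamma(x,X'')$ and $\Gamma(y,X'')$ meets $F$ with probability at most $\eta(7b)^d=\frac14$. So both avoid $F$ with probability at least $\frac12$, and
\[
\varrho(x,y)\le2\,\EE\big[L(\Gamma(x,X''))+L(\Gamma(y,X''))\big].
\]
Average over $x,y$ and apply \eqref{eq:chain} with $B=b^2Q$.

For (iii), let $W$ be blocked and close to $Q$. Take the chain $\Gamma(X_1,X_2)$ from the test for $W$, conditioned to meet $F$. Precede it by $\Gamma(X_0,X_1)$, where $X_0$ has law $\mu_Q$ and $X_0$ and the new $J$ are drawn independently. Let $X$ be the first point of the combined chain that lies in $F$. Every point of the chain has an absolutely continuous law, so $X$ is a label. All points lie in $b^2Q$. By (ii) and \eqref{eq:chain},
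\[
\EE\varrho(Q,X)\le\varrho(Q,Q)+\EE\varrho(X_0,X)\lesssim a_Q .
\]
The second claim follows in the same way, with $(\hat Q,Q)$ in place of $(Q,W)$.

Finally, $\psi_k(x)^p\lesssim b^{kd}\int_{|x-y|\le\sqrt d\,b^{-k}}\xi(x,y)^p\,dy$, and summation over $k$ gives (iv).
\end{proof}

\begin{proof}[Proof in Case II]
Write $\ell=\ell(Q)$. Let $\nu_Q$ be the probability measure on $\{\ell\le|x-x_Q|\le b\ell\}$ with density proportional to $|x-x_Q|^{-d}$. This density is comparable to $s|x-x_Q|^{-d}$. We call $Q$ blocked if $\nu_Q(F)>\frac12$, which gives (i). For free $Q$, let $\mu_Q$ be the normalized restriction of $\nu_Q$ to $\Omega$. In (iii) we use the normalized restriction to $F$ of the measure of the blocked cube. Put
\[
\bar\nu_Q(x)=\frac{s\,\ind_{\{|x-x_Q|\le b^3\ell\}}}{(\ell+|x-x_Q|)^{d}},\qquad a_Q=\iint\xi(x,y)\bar\nu_Q(x)\bar\nu_Q(y)\,dx\,dy .
\]
If $R$ is close to $Q$, then $\ell+|x-x_Q|\lesssim|x-x_R|$ on the support of $\nu_R$. Thus $\nu_R\lesssim\bar\nu_Q$, and (ii) and (iii) follow.

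Since $s\log b\asymp1$, we have $\int\bar\nu_Q\lesssim1$ and $\sum_{Q\in\D_k}|Q|\bar\nu_Q(x)\lesssim1$. One of $|x-x_Q|$, $|y-x_Q|$ is at least $|x-y|/2$, so
\[
\sum_{Q\in\D_k}|Q|\bar\nu_Q(x)\bar\nu_Q(y)\lesssim s|x-y|^{-d}\ind_{\{|x-y|\le2b^{3-k}\}} .
\]
Also $\nu_Q(dy)\lesssim s|x-y|^{-d}\ind_{\{|x-y|\le2b\ell\}}\,dy$ for $x\in Q$. By Jensen's inequality, both $\sum_{Q\in\D_k}|Q|a_Q^p$ and $\|\psi_k\|_p^p$ are therefore bounded by a constant times
\[
s\iint_{|x-y|\le2b^{3-k}}\xi(x,y)^p|x-y|^{-d}\,dx\,dy .
\]
Multiply by $b^{ksp}$ and sum over $k$ to obtain (iv) and (v).
\end{proof}

\subsection{Norms of sequences}
For a nonnegative sequence $\alpha=(\alpha_Q)$ let
\[
\|\alpha\|=\Big\|\sum_Q\ell(Q)^{-s}\alpha_Q\ind_Q\Big\|_p\ \text{ in Case I},\qquad
\|\alpha\|=\Big(\sum_Qw_Q\alpha_Q^p\Big)^{1/p}\ \text{ in Case II}.
\]
For $Q\in\D_k$, let $\alpha^\sharp_Q$ be the sum of $\alpha_R$ over all $R\in\D_k$ with $R\subset9Q$ and all $R\in\D_{k-1}$ with $R\subset9\hat Q$.

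A sequence $0\le\omega_Q\le1$ is \emph{Carleson} if $\sum_{Q\subset P}\omega_Q|Q|\lesssim|P|$ for all cubes $P$. A family of cubes is Carleson if its indicator is. For such $\omega$ and $f\ge0$, the layer cake formula gives $\sum_Q\omega_Q|Q|\inf_Qf^r\lesssim\|f\|_r^r$. If $M$ is the maximal operator over cubes, then $\int f\sum_Q\alpha_Q\ind_{AQ}\le A^d\sum_Q\alpha_Q|Q|\inf_QMf$. Duality, H\"older's inequality and the maximal theorem now give, for $r\in\{p,p'\}$, $p>1$ and $1\le A\lesssim1$,
\begin{equation}\label{eq:carleson}
\Big\|\sum_Q\alpha_Q\ind_{AQ}\Big\|_r^r\lesssim\Big\|\sum_Q\alpha_Q\ind_Q\Big\|_r^r\lesssim\sum_Q\omega_Q^{1-r}\alpha_Q^r|Q| .
\end{equation}
Terms with $\alpha_Q=0$ are omitted.

An \emph{admissible weight} is a Carleson sequence in Case I, and the constant $1$ in Case II. For an admissible weight,
\begin{equation}\label{eq:norms}
\|\alpha\|^p\lesssim\sum_Q\omega_Q^{1-p}w_Q\alpha_Q^p,\qquad
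\sum_Q\omega_Qw_Q(\alpha_Q+a_Q)^p\lesssim\|\alpha\|^p+1,\qquad
\|\alpha^\sharp\|\lesssim\|\alpha\| .
\end{equation}
In Case I this follows from the above and $\ell(Q)^{-s}a_Q\le\inf_QMD$. In Case II it is immediate.

\subsection{Capacities}
A cube is \emph{inner} if all cubes close to it are free, and \emph{terminal} otherwise. We write $R\preceq Q$ if $R\subset Q$ and every cube $S$ with $R\subsetneq S\subset Q$ is inner.

Let $Q$ be free, and choose a terminal cube $T\preceq Q$ at random. By Lemma~\ref{lem:local}(ii) and (iii), this produces a label $X$ with
\begin{equation}\label{eq:descent}
\EE\varrho(Q,X)\lesssim\sum_Rz(R)a_R,\qquad z(R)=\PP(T\subset R\subset Q).
\end{equation}

We define capacities by $c_Q=w_Q$ for terminal cubes, and for inner cubes by
\begin{equation}\label{eq:recursion}
c_Q^{1-p'}=w_Q^{1-p'}+(c_Q^+)^{1-p'}\quad(p>1),\qquad c_Q=\min(w_Q,c_Q^+)\quad(p=1).
\end{equation}
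Here $c_Q^+=\sum_{\hat R=Q}c_R$, and $c_Q=0$ if $c_Q^+=0$. We use the following solution. Enumerate the terminal cubes as $T_1,T_2,\dots$. Let $c^{(n)}$ equal $w$ on $T_1,\dots,T_n$, and let it vanish on all other terminal cubes and on all cubes that contain none of $T_1,\dots,T_n$. Its remaining values are determined by \eqref{eq:recursion}. Then $c^{(n)}$ increases to a solution $c\le w$. We have $c_Q>0$ exactly when there is a terminal cube $T\preceq Q$. In particular, $c_Q>0$ if $Q$ contains a blocked cube.

Next we divide the cubes into \emph{light} and \emph{heavy} ones, and we put $\Lambda_Q=1$ for heavy $Q$.

If $p=1$, the light cubes are the inner ones, and $\Lambda_Q=\min\{1,2(c_Q^+-c_Q)/w_Q\}$ for them.

If $p>1$, put $\lambda_Q=(c_Q/w_Q)^{1/(p-1)}$. Terminal cubes have $\lambda_Q=1$. Inner cubes have $\lambda_Q<1$ and
\begin{equation}\label{eq:series}
c_Q=(1-\lambda_Q)^{p-1}c_Q^+ .
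\end{equation}
We call $Q$ light if $\lambda_Q<\lambda_0:=1-2^{-1/p}$, and then we put $\Lambda_Q=\lambda_Q$. Light cubes are inner and satisfy $c_Q^+\le2c_Q$.

For every $p$, let $\cR$ be the family of free cubes $R$ such that $9R$ contains a light cube of the same or the next generation. It contains all light cubes.

\subsection{A weight for \texorpdfstring{$p>1$}{p>1}}
For $R\preceq Q$ put $G(Q,R)=\prod_{R\subsetneq S\subset Q}(1-\lambda_S)$. Let $c_Q>0$. Consider the random descent that starts at $Q$, moves from an inner cube $S$ to its child $R$ with probability $c_R/c_S^+$, and stops at terminal cubes. By \eqref{eq:series}, it visits $R\preceq Q$ with probability
\begin{equation}\label{eq:flow}
z_Q(R)=c_R\,G(Q,R)^{p-1}/c_Q .
\end{equation}
We also put
\[
\bL_Q=\sum_{S\supset Q}\Lambda_S\big(\ell(Q)/\ell(S)\big)^s=\Lambda_Q+b^{-s}\bL_{\hat Q}.
\]
Then $\Lambda_Q\le\bL_Q\le2$. Moreover $\bL_Q>0$, because some ancestor of $Q$ contains a blocked cube.

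\begin{lem}\label{lem:sums}
For $\eps=\eps(p)>0$,
\[
\sum_{Q\succeq R}\bL_QG(Q,R)^\eps\lesssim1,\qquad\sum_{R\preceq Q}c_R\bL_RG(Q,R)^{p-1+\eps}\lesssim c_Q .
\]
\end{lem}

\begin{proof}
Let $W=\sum_{R\subset S\subset Q}\bL_S$. The recursion for $\bL$ gives $W\le\sum_{R\subset S\subset Q}\Lambda_S+\frac12(W+2)$. Since $\Lambda_S\le\lambda_S/\lambda_0$, we get $W\le2\lambda_0^{-1}\sum_{R\subsetneq S\subset Q}\lambda_S+4$. Hence $G(Q,R)\lesssim e^{-\lambda_0W/2}$.

For $t_j\ge0$ and $\gamma>0$ we have $\sum_jt_je^{-\gamma(t_1+\dots+t_j)}\le1/\gamma$. Applied to the ancestors of $R$, this gives the first claim. Applied along the descent from $Q$, it gives $\sum_Rz_Q(R)\bL_RG(Q,R)^\eps\lesssim1$, which is the second claim. If $c_Q=0$, the second sum vanishes.
\end{proof}

\begin{lem}\label{lem:weight}
Put $\tau_R=\sum_{Q\in\cR,\,Q\succeq R}\bL_QG(Q,R)^{(p-1)/2}$. There is an admissible weight $\omega$, equal to $1$ on all $O_n$, such that
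\begin{align}
\omega_Q^{1-p}w_Q\Lambda_Q^p&\lesssim c_Q\bL_Q&&\text{if $Q\in\cR$ or $\hat Q$ is light},\label{eq:W1}\\
c_R\bL_R^{1-p}&\le\omega_Rw_R&&\text{if $R$ is light},\label{eq:W2}\\
c_R\bL_R^{1-p}\tau_R&\lesssim\omega_Rw_R&&\text{for all }R.\label{eq:W3}
\end{align}
\end{lem}

\begin{proof}
Let $\cS$ be the family of heavy cubes that belong to $\cR$ or have a light parent. For heavy $R$, let $n(R)\le\infty$ be the number of generations between $R$ and the smallest member of $\cS$ that contains it. With $\gamma=\min\{p-1,1/(p-1)\}$, define
\[
\omega_R=(\lambda_R/\bL_R)^\gamma\quad(R\text{ light}),\qquad\omega_R=(1-\lambda_0)^{(p-1)n(R)/4}\quad(R\text{ heavy}).
\]
The identity $c=w\lambda^{p-1}$ gives \eqref{eq:W1} and \eqref{eq:W2}. By Lemma~\ref{lem:sums} we have $\tau_R\lesssim1$, which gives \eqref{eq:W3} for light $R$.

Let $R$ be heavy. Any $Q\in\cR$ with $Q\succeq R$ contains the smallest member of $\cS$ above $R$, and all cubes from $R$ up to that member are heavy. Hence $G(Q,R)\le(1-\lambda_0)^{n(R)}$. Lemma~\ref{lem:sums} with $\eps=(p-1)/4$ yields $\tau_R\lesssim\omega_R$, and \eqref{eq:W3} follows.

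All three inequalities survive an increase of $\omega$. In Case II we replace $\omega$ by $1$. In Case I we replace it by $1$ on the Carleson family $\{O_n\}$, and it remains to prove that the original $\omega$ is Carleson.

Let $P$ be light. Let $\mathcal G_n(P)$ consist of the cubes $n$ generations below $P$ whose strict ancestors within $P$ are all light. Since $c^+\le2c$ on light cubes and $\lambda_R^{p-1}|R|=c_R\ell(R)^{sp}$,
\begin{equation}\label{eq:decay}
\sum_{R\in\mathcal G_n(P)}\lambda_R^{p-1}|R|\le(2b^{-sp})^n\lambda_P^{p-1}|P| .
\end{equation}
So the maximal heavy subcubes of $P$ have total measure at most $\sum_{n\ge1}(2b^{-s})^n|P|\le\frac149^{-d}|P|$. Consequently, if $S$ is a heavy cube with a light parent, then the smaller cubes of this kind cover at most a quarter of $S$. These cubes therefore form a Carleson family.

Now let $S\in\cR\cap\D_k$ be heavy, and let $P\subset9S$ be a light cube of generation $j\in\{k,k+1\}$. Let $k(x)$ be the supremum of the generations of heavy cubes $S'$ with $x\in9S'$. On $P$ we have $k(x)\ge k$. If $x\in P$ and $k(x)>j$, then either $x\in9S'$ for a maximal heavy subcube $S'$ of $P$, or $x$ lies within distance $4\ell(P)/b$ of $\partial P$. Each alternative covers at most a quarter of $P$. Thus the set $\{x\in9S:k(x)\in\{k,k+1\}\}$ has measure $\gtrsim|S|$. These sets have bounded overlap as $S$ varies. Hence $\cS$ is Carleson. Summing a geometric series below each member of $\cS$, we see that $\omega$ is Carleson on the heavy cubes.

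Finally, let $P$ be light. For $R\in\mathcal G_n(P)$ we have $\bL_R\ge b^{-sn}\lambda_P$. By \eqref{eq:decay} and H\"older's inequality,
\[
\sum_{R\in\mathcal G_n(P)\text{ light}}\omega_R|R|\le(2b^{-s})^{n\gamma/(p-1)}|P| ,
\]
which is summable in $n$. Every light subcube of a cube $P_0$ lies in some $\mathcal G_n(P)$, $n\ge0$, where $P$ is light and either $P=P_0$, or $\hat P\in\cS$ and $\hat P\subset P_0$. Since $\cS$ is Carleson, the proof is complete.
\end{proof}

\subsection{Two Hardy inequalities}
Let $1\le p<\infty$, and put $\omega=1$ if $p=1$. For $Q\subsetneq S$ write
\[
\Pi(S,Q)=\prod_{Q\subsetneq T\subsetneq S}(1-\Lambda_T),\qquad\Pi(\infty,Q)=\prod_{T\supsetneq Q}(1-\Lambda_T).
\]
These products vanish if they involve a heavy cube.

\begin{prop}\label{prop:hardy}
\leavevmode
\begin{enumerate}
\item[(a)] Every free cube $Q$ with $c_Q>0$ has a label $Y'_Q$ with $\EE\varrho(Q,Y_Q')\lesssim c_Q^{-1/p}$.
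\item[(b)] The free cubes $Q$ with $\Lambda_Q>0$ have labels $Y_Q$ such that the numbers $Z_Q=a_Q+\EE\varrho(Q,Y_Q)$ satisfy $\|(\Lambda_QZ_Q\ind_\cR(Q))_Q\|\lesssim1$. Here $\Lambda_QZ_Q=0$ if $\Lambda_Q=0$.
\item[(c)] For every nonnegative sequence $\beta$,
\begin{align}
\Big\|\Big(\Lambda_Q\sum_{S\supsetneq Q,\ S\text{ light}}\Pi(S,Q)\beta_S\Big)_Q\Big\|^p&\lesssim\sum_S\omega_Sw_S\beta_S^p,\label{eq:up}\\
\big\|(\Lambda_Q\Pi(\infty,Q))_Q\big\|^p&\lesssim\liminf_{n\to\infty}c_{O_n}.\label{eq:upinfty}
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}[Proof for $p>1$]
The descent from $Q$ need not stop, so we approximate it. Let $z^{(n)}$ be the visiting probabilities of the descent defined by $c^{(n)}$, for $n$ so large that $c^{(n)}_Q\ge c_Q/2$. This descent stops, so \eqref{eq:descent} applies to $z^{(n)}$ and to convex combinations of the $z^{(n)}$. We have $z^{(n)}\to z_Q$ pointwise. Induction based on \eqref{eq:recursion} gives
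\begin{equation}\label{eq:thomson}
\sum_Rz^{(n)}(R)^{p'}w_R^{1-p'}=(c_Q^{(n)})^{1-p'}\lesssim c_Q^{1-p'} .
\end{equation}
We claim that $\sum_Rz^{(n)}(R)a_R\lesssim c_Q^{-1/p}$. We also claim that for each $\eps_Q>0$ there is a convex combination $z$, independent of $\varrho$, with
\begin{equation}\label{eq:mazur}
\sum_Rz(R)a_R\le\eps_Q+\sum_Rz_Q(R)a_R .
\end{equation}
In Case II both claims follow from \eqref{eq:thomson}, H\"older's inequality, and Mazur's lemma in the weighted space $\ell^{p'}$.

In Case I put $m_R=z^{(n)}(R)\ell(R)^s/|R|$ and $\zeta_n=b^{-2d}\sum_Rm_R\ind_{b^2R}$. Then $\sum_Rz^{(n)}(R)a_R=\int D\zeta_n$. For $S\subset Q$ we have $\sum_{R\subset S}m_R|R|\le2m_S|S|$. Hence $m_R/m_R^*$ is Carleson, where $m_R^*=\max_{R\subset S\subset Q}m_S$. By \eqref{eq:carleson} and \eqref{eq:thomson},
\[
\|\zeta_n\|_{p'}^{p'}\lesssim\sum_Rm_R(m_R^*)^{p'-1}|R|\le\sum_Sm_S^{p'-1}\sum_{R\subset S}m_R|R|\le2\sum_Sm_S^{p'}|S|\lesssim c_Q^{1-p'} .
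\]
This proves the first claim. The $z^{(n)}$ have mass at most $1$ in each generation, so $\zeta_n$ converges in $L^1$ to the function built in the same way from $z_Q$. It therefore converges weakly in $L^{p'}$, and Mazur's lemma gives \eqref{eq:mazur}.

The first claim and \eqref{eq:descent} prove (a). For (b), choose $\eps_Q>0$ with $\|(\eps_Q)_Q\|\le1$, and let $Y_Q$ be the label given by \eqref{eq:mazur}. Then $Z_Q\lesssim\eps_Q+\mathsf Z_Q$, where $\mathsf Z_Q=\sum_Rz_Q(R)a_R$. Write $G=G(Q,R)$. H\"older's inequality gives
\[
\mathsf Z_Q^p\le\Big(\sum_Rz_Q(R)\bL_RG^{1/2}\Big)^{p-1}\sum_Rz_Q(R)\bL_R^{1-p}G^{-(p-1)/2}a_R^p .
\]
The first factor is bounded by Lemma~\ref{lem:sums}. Using \eqref{eq:norms}, \eqref{eq:W1}, \eqref{eq:flow} and \eqref{eq:W3}, we obtain
\[
\|(\Lambda_Q\mathsf Z_Q\ind_\cR(Q))_Q\|^p\lesssim\sum_{Q\in\cR}c_Q\bL_Q\mathsf Z_Q^p\lesssim\sum_Rc_R\bL_R^{1-p}\tau_Ra_R^p\lesssim\sum_R\omega_Rw_Ra_R^p\lesssim1 .
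\]

In \eqref{eq:up} only cubes $Q$ with a light parent contribute. For the nonzero terms we have $Q\preceq S$ and $\Pi(S,Q)\le2G(S,Q)$. Writing $G=G(S,Q)$, we have
\[
\Big(\sum_SG\beta_S\Big)^p\le\Big(\sum_S\bL_SG^{1/p}\Big)^{p-1}\sum_S\bL_S^{1-p}G^{p-1+1/p}\beta_S^p .
\]
The first factor is bounded by Lemma~\ref{lem:sums}. Multiply by $c_Q\bL_Q$ and sum over $Q$. By the second part of that lemma, the result is at most a constant times $\sum_{S\text{ light}}c_S\bL_S^{1-p}\beta_S^p$. Now \eqref{eq:norms}, \eqref{eq:W1} and \eqref{eq:W2} give \eqref{eq:up}.

If $Q\subset O_n$ and $\Pi(\infty,Q)>0$, then $\Pi(\infty,Q)\le G(O_n,Q)$. So $\sum_{Q\subset O_n}c_Q\bL_Q\Pi(\infty,Q)^p\lesssim c_{O_n}$ by Lemma~\ref{lem:sums}, and \eqref{eq:upinfty} follows in the same way.
\end{proof}

\begin{proof}[Proof for $p=1$]
Put $\partial_nc_Q=c_Q^{(n)}-c_Q^{(n-1)}\ge0$. This vanishes unless $T_n\preceq Q$. Along the chain of ancestors of $T_n$ it is nonincreasing, because $t\mapsto\min(w,t)$ is $1$-Lipschitz.

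For (a), choose $T_n$ with probability $\partial_nc_Q/c_Q$. Then $z(R)\le c_R/c_Q\le w_R/c_Q$, and \eqref{eq:descent} gives the claim.

For (b), take $T=Q$ if $Q$ is terminal. If $Q$ is inner, choose $T_n$ with probability $(\partial_nc_Q^+-\partial_nc_Q)/(c_Q^+-c_Q)$. Let $z_Q$ be the corresponding function in \eqref{eq:descent}. For $T_n\subset R$, the sum of $\partial_nc_Q^+-\partial_nc_Q$ over $Q\succeq R$, $Q\ne R$, telescopes and is at most $\partial_nc_R$. Hence $\sum_Qw_Q\Lambda_Qz_Q(R)\le w_R+2c_R\le3w_R$. This proves (b), since $\sum_Rw_Ra_R\lesssim1$.

For (c), we use
\begin{equation}\label{eq:one}
(1-\Lambda_Q)c_Q^++\tfrac14w_Q\Lambda_Q\le c_Q ,
\end{equation}
where the first term is absent for terminal $Q$. This is obvious if $\Lambda_Q\in\{0,1\}$. Otherwise $c_Q=w_Q$, $c_Q^+=(1+t)w_Q$ and $\Lambda_Q=2t$, and it reads $(1-2t)(1+t)+t/2\le1$. Iterating \eqref{eq:one} gives
\[
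\sum_{Q\subset R}w_Q\Lambda_Q\prod_{Q\subsetneq T\subset R}(1-\Lambda_T)\le4c_R .
\]
Summing over the children $R$ of $S$ and using $c_S^+\le b^sw_S$, we get \eqref{eq:up}. Taking $R=O_n$, we get \eqref{eq:upinfty}.
\end{proof}

\section{Proof of Theorem~\ref{thm:retraction}}\label{sec:retraction}

\subsection{The behavior at infinity}\label{ss:infinity}
We need a default label $Y_\infty$. In this subsection, $w_n,c_n,a_n,\Lambda_n$ denote the values at $O_n$.

If $\sum_{n\ge0}\Lambda_n=\infty$, then $\Pi(\infty,Q)=0$ for all $Q$. We let $Y_\infty$ be any label and put $e_\infty=0$.

Otherwise $O_n$ is light and $c_n>0$ for large $n$. By \eqref{eq:series} or \eqref{eq:one} we have $c_{n+1}\ge(1-\Lambda_{n+1})^pc_n$. So the limit $c_\infty=\lim c_n\in(0,\infty]$ exists. Note that $\sum_nw_na_n^p\lesssim1$ by \eqref{eq:norms}.

\emph{Suppose that $c_\infty<\infty$.} Choose $N$ with $\sum_{n\ge N}\Lambda_n<1$ and $c_n\ge c_\infty/2$ for $n\ge N$. Put $Y_\infty=Y'_{O_N}$. Then
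\[
e_\infty:=\sup_{n\ge N}\EE\varrho(O_n,Y_\infty)\lesssim c_\infty^{-1/p}+\sum_{n\ge N}a_n\lesssim c_\infty^{-1/p} .
\]
For $p>1$, the last step is H\"older's inequality together with $w_n^{1-p'}=\Lambda_nc_n^{1-p'}$. For $p=1$ it follows from $w_n\ge c_n$.

\emph{Suppose that $c_\infty=\infty$.} Then $w_n\to\infty$, so $\theta=b^{-(d-sp)/p}<1$. Choose $N$ with $\Lambda_n\le1-\theta$ for $n\ge N$. For these $n$, we replace $\Lambda_n$ by $1-\theta$. We also replace $Y_{O_n}$ by $Y'_{O_m}$, where $m\ge n$ is so large that $c_m\ge2^{(n-N)p}w_n$. The light cubes remain the same. Now
\[
w_n^{1/p}Z_{O_n}\lesssim2^{N-n}+\sum_{i\ge n}\theta^{i-n}w_i^{1/p}a_i .
\]
Young's inequality gives $\sum_{n\ge N}w_n(1-\theta)^pZ_{O_n}^p\lesssim1$. Since $\omega_{O_n}=1$, Proposition~\ref{prop:hardy}(b) remains valid.

So does \eqref{eq:up}. Indeed, the products $\Pi$ have only decreased, and the modified cubes contribute at most a constant times
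\[
\sum_{n\ge N}w_n\Big((1-\theta)\sum_{i>n}\theta^{i-n-1}\beta_{O_i}\Big)^p\le\sum_{i>N}w_i\beta_{O_i}^p .
\]
After this change, $\Pi(\infty,Q)=0$ for all $Q$. We let $Y_\infty$ be any label and put $e_\infty=0$.

In all three situations we have, using \eqref{eq:upinfty} in the second,
\begin{equation}\label{eq:einfty}
e_\infty\,\|(\Lambda_Q\Pi(\infty,Q))_Q\|\lesssim1 .
\end{equation}

\subsection{Definition of the retraction}
Choose $0\le\chi_Q\le1$ with $\chi_Q=1$ on $3Q$, $\chi_Q=0$ outside $4Q$, and Lipschitz constant $\lesssim1/\ell(Q)$. Let $t_Q$ be uniform on $[0,1)$. We take all $t_Q$, all $Y_Q$ and $Y_\infty$ to be independent. Call $Q$ \emph{active at $x$} if it is free and $t_Q<\Lambda_Q\chi_Q(x)$. If $x\in3Q$, then only neighbors of $Q$ can be active at $x$ in the generation of $Q$.

Order the cubes so that smaller cubes come later. Let $Y_k(x)$ be the label of the last cube of generation at most $k$ that is active at $x$. If there is none, let $Y_k(x)=Y_\infty$.

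If $b^4Q\subset\Omega$, then $Q$ and all its subcubes are inner, so $c_Q=0$. Hence, for $x\in\Omega$, all sufficiently small cubes near $x$ are light and have $\Lambda_Q=0$. We may therefore define $Y(x)$ as the common value of $Y_k(x)$ for large $k$. For $x\in F$ we put $Y(x)=x$. This gives part (a) of the theorem.

\subsection{The distance from a cube to its labels}
For free $Q\in\D_k$ let
\[
e_Q=\sup_{x\in3Q}\EE\varrho(Q,Y_k(x)),\qquad\sigma_Q=\sum_{R\text{ free neighbor of }Q}\Lambda_RZ_R .
\]
By Lemma~\ref{lem:local}(ii), $\EE\varrho(Q,Y_R)\lesssim Z_R$ for free neighbors $R$ of $Q$ with $\Lambda_R>0$. A heavy free cube is active on all of $3Q$, so
\begin{equation}\label{eq:heavy}
e_Q\lesssim\sigma_Q\qquad\text{if $Q$ is free and heavy}.
\end{equation}

Now let $\hat Q\in\D_k$ be light, and let $x\in3\hat Q$. For $j\le k$ let $S_j\in\D_j$ be the cube containing $\hat Q$. Let $i\ge-\infty$ be the generation of the smallest heavy $S_j$. If $i$ is finite, then $S_i$ is free, being the parent of an inner cube, and it is active at $x$.

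Let $A_j$ be the event that no cube of a generation in $(j,k]$ is active at $x$. Then $\PP(A_j)\le\Pi(S_j,Q)$. If the last active cube $R$ has generation $j$, then $A_j$ holds and
\[
\varrho(\hat Q,Y_k(x))\le\sum_{j<l\le k}\varrho(S_l,S_{l-1})+\varrho(S_j,Y_R).
\]
If no cube is active, we argue in the same way with $Y_\infty$. The term with index $l$ occurs only on $A_l$. By independence,
\[
e_{\hat Q}\lesssim\sum_{i<l\le k}\Pi(S_l,Q)\big(a_{S_l}+\sigma_{S_l}+\sigma_{S_{l-1}}\big)+\Pi(\infty,Q)e_\infty .
\]
For light $S$, all free neighbors of $S$ and of $\hat S$ belong to $\cR$. So $\sigma_S+\sigma_{\hat S}\le(\Lambda Z\ind_\cR)^\sharp_S$. We apply \eqref{eq:up} with $\beta=a+(\Lambda Z\ind_\cR)^\sharp$, and then \eqref{eq:norms}, Proposition~\ref{prop:hardy}(b) and \eqref{eq:einfty}. The result is
\begin{equation}\label{eq:H}
\|H^\sharp\|\lesssim\|H\|\lesssim1,\qquad H_Q:=\Lambda_QZ_Q\ind_\cR(Q)+\Lambda_Qe_{\hat Q}\ind_{\{\hat Q\text{ light}\}} .
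\end{equation}

We record two consequences for a light cube $Q\in\D_k$. Let $R$ be a free heavy cube, either in $\D_k$ and contained in $3Q$, or in $\D_{k-1}$ and contained in $3\hat Q$. All free neighbors of $R$ belong to $\cR$, so \eqref{eq:heavy} gives
\begin{equation}\label{eq:K1}
e_R\lesssim\sigma_R\le H_Q^\sharp .
\end{equation}
If $R$ is any neighbor of $Q$, then $R$ and $\hat R$ are free, and
\begin{equation}\label{eq:K2}
\Lambda_R(Z_R+e_{\hat R})\lesssim H_Q^\sharp .
\end{equation}
This holds by the definition of $H$ if $\hat R$ is light, and by \eqref{eq:K1} if $\hat R$ is heavy.

\subsection{Increments of \texorpdfstring{$Y_k$}{Yk}}
Let $Q=Q_k(x)$ be light. For a neighbor $R$ of $Q$ and $y\in3Q\subset3\hat R$, we have
\begin{equation}\label{eq:previous}
\EE\varrho(Y_R,Y_{k-1}(y))\le\EE\varrho(R,Y_R)+\varrho(R,\hat R)+e_{\hat R}\lesssim Z_R+e_{\hat R}.
\end{equation}
The cube $R$ is active at $x$ with probability at most $\Lambda_R$, independently of $Y_R$ and $Y_{k-1}$. So \eqref{eq:K2} yields
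\begin{equation}\label{eq:vertical}
\EE\varrho(Y_k(x),Y_{k-1}(x))\lesssim H_Q^\sharp .
\end{equation}
Next we claim that, for $|x-x'|\le b^{-k}$,
\begin{equation}\label{eq:horizontal}
\EE\varrho(Y_k(x),Y_k(x'))\lesssim\sum_{j\le k}b^{j-k}H^\sharp_{Q_j(x)} .
\end{equation}
Put $S_j=Q_j(x)$, so that $x,x'\in3S_j$ for $j\le k$. Let $i<k$ be as above, the generation of the smallest heavy $S_j$ with $j\le k$.

Suppose that $Y_k(x)\ne Y_k(x')$. Consider the last cube $R$ of generation at most $k$ that is active at one of the two points. It is not active at the other point, and it is a neighbor of $S_j$ for some $j\in[i,k]$. The event that $R$ is active at exactly one of the points depends only on $t_R$, and has probability $\lesssim\Lambda_Rb^{j-k}$.

The label at the other point is either $Y_{R'}$, where $R'\ne R$ is an active neighbor of $S_j$, or the value of $Y_{j-1}$ at that point. The second alternative occurs only for $j>i$, since $S_i$ is active at both points. We have $\EE\varrho(Y_R,Y_{R'})\lesssim Z_R+Z_{R'}$. By independence and \eqref{eq:previous}, the contribution of $R$ is at most a constant times
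\[
\Lambda_Rb^{j-k}\big(Z_R+\sigma_{S_j}+\ind_{\{j>i\}}e_{\hat R}\big).
\]
For $j>i$ this is $\lesssim b^{j-k}H^\sharp_{S_j}$ by \eqref{eq:K2}. For $j=i$ it is $\lesssim b^{i-k}H^\sharp_{S_{i+1}}$ by \eqref{eq:K1}. This proves \eqref{eq:horizontal}.

\subsection{Proof of part (b)}
Put $\tilde Y_k(x)=Y_k(x)$ if $Q_k(x)$ is light, and $\tilde Y_k(x)=x$ if it is heavy. For $x\in\Omega$ and for almost every $x\in F$, we have $\tilde Y_k(x)=Y(x)$ for large $k$, by Lemma~\ref{lem:local}(i). With $Q=Q_j(x)$,
\begin{equation}\label{eq:step}
\EE\varrho(\tilde Y_j(x),\tilde Y_{j-1}(x))\lesssim H_Q^\sharp+\psi_{j-1}(x).
\end{equation}
Indeed, the left side vanishes if $Q$ and $\hat Q$ are both heavy, and \eqref{eq:vertical} applies if both are light. If exactly one of them is light, we use
\[
\EE\varrho(Y_{j-1}(x),x)\le e_{\hat Q}+\psi_{j-1}(x).
\]
When $Q$ is heavy, we have $e_{\hat Q}\le H_Q$. When $\hat Q$ is heavy, we apply \eqref{eq:K1} and \eqref{eq:vertical}.

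Let $b^{-k-1}<|x-x'|\le b^{-k}$. Then
\begin{equation}\label{eq:middle}
\EE\varrho(\tilde Y_k(x),\tilde Y_k(x'))\lesssim\varrho(x,x')+\sum_{y\in\{x,x'\}}\Big(\psi_k(y)+\sum_{j\le k}b^{j-k}H^\sharp_{Q_j(y)}\Big).
\end{equation}
This is trivial if $Q_k(x)$ and $Q_k(x')$ are both heavy, and it is \eqref{eq:horizontal} if both are light. If, say, $Q_k(x)$ is light and $R=Q_k(x')$ is heavy, then $R$ is free and $x\in3R$. The left side is then at most $e_R+\psi_k(x')$, and \eqref{eq:K1} applies.

Put $\Phi_j(x)=b^{js}H^\sharp_{Q_j(x)}$. Adding \eqref{eq:middle} and the estimates \eqref{eq:step} for $j>k$, we obtain for almost all such pairs
\[
\varrho_Y(x,x')\lesssim\varrho(x,x')+b^{-ks}\big(\Psi_k(x)+\Psi_k(x')\big),
\]
where
\[
\Psi_k=\sum_{j\le k}b^{-(1-s)(k-j)}\Phi_j+\sum_{j\ge k}b^{-s(j-k)}\big(\Phi_j+b^{js}\psi_j\big).
\]
Since $s\int_{|h|>b^{-k-1}}|h|^{-d-sp}\,dh\lesssim b^{ksp}$, it follows that
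\[
\E(\varrho_Y)\lesssim1+(1-s)\sum_k\|\Psi_k\|_p^p .
\]
We apply Young's inequality in the index $k$, pointwise in $x$.

In both cases $\sum_j\|\Phi_j\|_p^p\le\|H^\sharp\|^p$. So the second sum in $\Psi_k$ contributes $\lesssim1$, by \eqref{eq:H} and Lemma~\ref{lem:local}(iv). For the first sum, let $h_n=b^{-(1-s)n}$, $n\ge0$. In Case I we use $(1-s)\|h\|_{\ell^p}^p\lesssim1$ and $\|\sum_j\Phi_j\|_p=\|H^\sharp\|$. In Case II we use $(1-s)\|h\|_{\ell^1}^p\lesssim1$ and $\sum_j\|\Phi_j\|_p^p=\|H^\sharp\|^p$. Hence $\E(\varrho_Y)\lesssim1$. \qed

\section{Proofs of the remaining results}\label{sec:rest}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $m(dx,dx')=s(1-s)|x-x'|^{-d-sp}\,dx\,dx'$ on $\Omega\times\R^d$. For a Borel function $f\ge0$ on $F\times F$ put
\[
\A f(x,x')=\EE\big[f(Y(x),Y(x'))\,\ind_{\{Y(x)\ne Y(x')\}}\big].
\]
Let $\mathcal C$ be the cone of functions $\phi=\varrho^p$, where $\varrho$ is a pseudometric and $m(\phi):=\int\phi\,dm<\infty$. By Minkowski's inequality, $\mathcal C$ is closed under countable sums of finite total mass. Theorem~\ref{thm:retraction} says that
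\[
\Theta(\phi):=\int(\A\phi^{1/p})^p\,dm\le C_0\,m(\phi),\qquad\phi\in\mathcal C .
\]

\emph{Step 1: an almost extremal pseudometric.} Choose $\phi_0\in\mathcal C$ that is positive off the diagonal. For instance, take $\sum_i2^{-i}|u_i(x)-u_i(y)|^p$, where the $u_i\in C_c^\infty(\R^d)$ separate points and $\E(u_i)\le1$.

Given $\phi_n$, call $\varphi\in\mathcal C$ an improvement if $\Theta(\phi_n+\varphi)\ge\Theta(\phi_n)+2C_0m(\varphi)$. Then $m(\varphi)\le m(\phi_n)$. Choose an improvement $\varphi_n$ whose mass is at least half of the supremum over all improvements, and put $\phi_{n+1}=\phi_n+\varphi_n$. From
\[
2C_0\big(m(\phi_n)-m(\phi_0)\big)\le\Theta(\phi_n)\le C_0m(\phi_n)
\]
we see that $\phi=\lim\phi_n$ belongs to $\mathcal C$ and that $m(\varphi_n)\to0$. Also $\Theta(\phi_n)\to\Theta(\phi)$ by monotone convergence. We claim that
\begin{equation}\label{eq:extremal}
\Theta(\phi+\varphi)\le\Theta(\phi)+2C_0m(\varphi)\qquad\text{for }\varphi\in\mathcal C,\ m(\varphi)>0 .
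\end{equation}
Otherwise $\varphi+\sum_{i\ge n}\varphi_i$ would be an improvement at every step $n$, which contradicts $m(\varphi_n)\to0$.

\emph{Step 2: the kernel.} Put $f_0=\phi^{1/p}$. Define a measure $K$ on $F\times F$, carried by the complement of the diagonal, by
\[
\int f\,dK=\int(\A f_0)^{p-1}\,\A(ff_0^{1-p})\,dm .
\]
By Theorem~\ref{thm:retraction}(a) and Fubini's theorem, $\A f=0$ holds $m$-almost everywhere whenever $f$ vanishes almost everywhere. So $K$ is absolutely continuous. H\"older's inequality gives $(\A f)^p\le(\A f_0)^{p-1}\A(f^pf_0^{1-p})$, and hence
\begin{equation}\label{eq:lower}
\int(\A f)^p\,dm\le\int f^p\,dK .
\end{equation}
Now let $\varphi\in\mathcal C$ and $t>0$. By convexity,
\[
\big(\A(\phi+t\varphi)^{1/p}\big)^p-(\A f_0)^p\ge p(\A f_0)^{p-1}\A\big((\phi+t\varphi)^{1/p}-f_0\big).
\]
Integrate, divide by $t$, and let $t\to0$. Fatou's lemma and \eqref{eq:extremal} give
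\begin{equation}\label{eq:upper}
\int\varphi\,dK\le2C_0m(\varphi)
\end{equation}
when $m(\varphi)>0$. Adding a small multiple of $\phi_0$ removes this restriction. Taking $\varphi=\phi_0$ shows that $K$ is $\sigma$-finite. We define $K(y,z)$ as its symmetrized density.

\emph{Step 3: conclusion.} We may assume that $u$ and $g$ are Borel. Part (a) is \eqref{eq:upper} with $\varphi=|u(x)-u(y)|^p$.

Let $\pi(x,\cdot)$ be the density of $Y(x)$. Suppose that $\T(g)<\infty$, and put $f(y,z)=|g(y)-g(z)|$. By \eqref{eq:lower}, $\A f$ is finite almost everywhere on $\Omega\times F$. So $\EE|g(Y(x))|<\infty$ for almost every $x\in\Omega$. Finally, $\ext(g)(x)=\EE g(Y(x))$ satisfies $|\ext(g)(x)-\ext(g)(x')|\le\A f(x,x')$. Thus \eqref{eq:lower} gives (b). \qed

\subsection{Proof of Corollary~\ref{cor:local}}
Let $s>\frac12$, and let $v$ vanish outside a bounded open set. The function $\Delta(h)=\|v(\cdot+h)-v\|_p$ is subadditive. Hence
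\[
\Delta(h)^p\le2^{jp}\Delta(2^{-j}h)^p\lesssim2^{jp}\fint_{|k|\le2^{-j}|h|}\Delta(k)^p\,dk,\qquad j\ge0 .
\]
Averaging over $j$ with the weights $(1-q)q^j$, as in \eqref{eq:jensen}, we get
\begin{equation}\label{eq:shift}
\|v(\cdot+h)-v\|_p\lesssim|h|^s\,\E(v)^{1/p},
\end{equation}
where $\E$ is the energy of that open set.

Let $\Omega_n=\{x\in\Omega:\delta_x>1/n\}$ for large $n$, and choose $\eta_n\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega_{2n}$. Let $\E_{n,s}$ and $\ext_{n,s}$ be the energy and the extension operator for $\Omega_n$. For $u\in W^{1,p}(\Omega)$ put $u_n=\eta_nu$. We have $\|u_n(\cdot+h)-u_n\|_{L^p(\Omega_n)}\le|h|\,\|\nabla u\|_{L^p(\Omega)}$ for $|h|<1/(2n)$. Therefore
\[
\limsup_{s\to1^-}\E_{n,s}(u_n)\lesssim\|\nabla u\|_{L^p(\Omega)}^p .
\]
The function $v_{n,s}=u_n-\ext_{n,s}(u_n|_{\Omega_n^c})$ vanishes outside $\Omega_n$. By Theorem~\ref{thm:main} it satisfies $\E_{n,s}(v_{n,s})\lesssim\E_{n,s}(u_n)$. Taking $|h|=\diam\Omega$ in \eqref{eq:shift}, we see that it stays bounded in $L^p$ as $s\to1^-$.

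Fix a free ultrafilter on $\mathbb N$, and let $v_n$ be the weak limit of $v_{n,1-1/i}$ along it. Then \eqref{eq:shift} gives $\|v_n(\cdot+h)-v_n\|_p\lesssim|h|\,\|\nabla u\|_{L^p(\Omega)}$. So $v_n\in W_0^{1,p}(\Omega)$ and $\|\nabla v_n\|_p\lesssim\|\nabla u\|_{L^p(\Omega)}$.

Let $Tu$ be the weak limit of $v_n$ in $W^{1,p}_0(\Omega)$ along the same ultrafilter. The operator $T$ is linear and satisfies the required bound. If $u\in C_c^\infty(\Omega)$, then $v_{n,s}=u$ for large $n$, so $Tu=u$. By density, $T$ is the identity on $W^{1,p}_0(\Omega)$. \qed

\subsection{Proof of Proposition~\ref{prop:explicit}}
In this proof the constants may also depend on $s$ and $\kappa$. Let $\T_0(g)$ be the right side in the proposition. By Theorem~\ref{thm:main}, it suffices to show that $\T_0(g)$ is comparable to $\inf\{\E(u):u|_F=g\}$.

Let $u|_F=g$. From $|g(y)-g(z)|\le|u(x)-g(y)|+|u(x)-g(z)|$ and $\int_F|x-z|^{-d-sp}\,dz\lesssim\delta_x^{-sp}$ we get $\T_0(g)\lesssim\E(u)$.

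Conversely, let $\T_0(g)<\infty$, so that $g\in L^p_{\rm loc}(F)$. The assumption gives $|F\cap B(x,r)|\gtrsim r^d$ for $x\in\Omega$ and $r\ge2\delta_x$. Let $k(x,\cdot)$ be the probability density on $F$ proportional to $(3\delta_x-|x-y|)_+$. For $x\in\Omega$ put
\[
U(x)=\int_Fk(x,y)g(y)\,dy,\qquad I(x)=\int_F\frac{|U(x)-g(y)|^p}{|x-y|^{d+sp}}\,dy .
\]
Since $k(x,z)\lesssim\delta_x^{sp}|x-z|^{-d-sp}$, Jensen's inequality gives $\int_\Omega I\lesssim\T_0(g)$. It remains to estimate the energy of $U$ on $\Omega\times\Omega$. Let $x,x'\in\Omega$ and $r=|x-x'|$.

If $r\le\delta_x/2$, then $|k(x,y)-k(x',y)|\lesssim r\delta_x^{-d-1}\ind_{\{|x-y|<5\delta_x\}}$. Hence
\[
|U(x)-U(x')|^p\lesssim(r/\delta_x)^p\delta_x^{sp}I(x).
\]
These pairs contribute $\lesssim\int_\Omega I$, and so do the pairs with $r\le\delta_{x'}/2$. For all other pairs,
\[
|U(x)-U(x')|^p\lesssim r^{-d}\int_{F\cap B(x,4r)}\big(|U(x)-g(y)|^p+|U(x')-g(y)|^p\big)\,dy .
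\]
Here $|x-y|\le5r$ and $|x'-y|\le5r$. Since $\int_{r\ge|x-y|/5}r^{-2d-sp}\,dx'\lesssim|x-y|^{-d-sp}$, and likewise with $x$ and $x'$ interchanged, these pairs also contribute $\lesssim\int_\Omega I$. \qed

\end{document}
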